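\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ov}{\overline}
\newcommand{\N}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Zero-viscosity limit by the scaling field]{A short proof of the zero-viscosity limit of the compressible Navier--Stokes equations with analytic data}
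\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Wang and Zhang on the Prandtl expansion for the compressible Navier--Stokes equations in a half-plane with no-slip condition and analytic data. Analyticity is measured along two vector fields only: the tangential derivative and a space-time scaling field. The scaling field controls the singular term of the error system through Hardy's inequality, and the solution is then obtained by a contraction.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and related results}
A viscous isentropic gas in the half-plane $\R^2_+=\{y>0\}$, with density $\rho^\e$ and velocity $U^\e=(u^\e,v^\e)$, obeys
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\pa_t\rho^\e+\dv(\rho^\e U^\e)=0,\\
&\rho^\e(\pa_tU^\e+U^\e\cdot\na U^\e)+\na P(\rho^\e)=\e^2\cL U^\e,\\
&U^\e|_{y=0}=0,\qquad(\rho^\e,U^\e)|_{t=0}=(\rho_0,U_0).
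\end{aligned}\right.
\end{equation}
Here $\cL=\nu\Delta+(\nu+\sigma)\na\dv$ with $\nu>0$ and $\nu+\sigma\ge0$, and $P(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma>1$. The formal limit as $\e\to0$ is the Euler system
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\pa_t\rho^e+\dv(\rho^eU^e)=0,\qquad\rho^e(\pa_tU^e+U^e\cdot\na U^e)+\na P(\rho^e)=0,\\
&v^e|_{y=0}=0,\qquad(\rho^e,U^e)|_{t=0}=(\rho_0,U_0).
\end{aligned}\right.
\end{equation}
The Euler flow slips along the wall. Prandtl's theory corrects it by a layer $(u^p,\e v^p)(t,x,y/\e)$. With a bar denoting the trace on the wall, the profiles solve
\begin{equation}\label{Prandtl}
\left\{\begin{aligned}
&\pa_tu^p+(\ov{u^e}+u^p)\pa_xu^p+u^p\pa_x\ov{u^e}
+\big(v^p-\ov{v^p}+z\ov{\pa_yv^e}\big)\pa_zu^p=\frac{\nu}{\ov{\rho^e}}\,\pa_z^2u^p,\\
&\pa_x(\ov{\rho^e}u^p)+\pa_z(\ov{\rho^e}v^p)=0,\\
&u^p|_{z=0}=-\ov{u^e},\qquad(u^p,v^p)|_{z=\infty}=0,\qquad u^p|_{t=0}=0.
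\end{aligned}\right.
\end{equation}

For incompressible fluids and analytic data, this description was justified by Sammartino and Caflisch \cite{SC}. Other approaches to the inviscid limit are found in \cite{Mae,WWZ0,NN,KVW}. For compressible fluids, Xin and Yanagisawa \cite{XY} treated a linearized problem, and Sueur \cite{Su} proved a criterion of Kato type. Instability of the layer is studied in \cite{YZ}, steady flows in \cite{GW}, and the layer equations in Gevrey classes in \cite{WZ}. The expansion for \eqref{CNS} with analytic data is the main theorem of C.~Wang, Y.~Wang and Z.~Zhang \cite{WWZ}. Their argument, the only one we know of, uses energy estimates on complex contours. Our purpose is to give a simpler proof, which uses no result of \cite{WWZ}.

The data do not depend on $\e$. They are holomorphic in $D_{8\mu_0}\times\Omega_{8\mu_0}$ for some $\mu_0>0$, where
\[
D_\mu=\{|\Im x|<\mu\},\qquad\Omega_\mu=\{\Re y>0,\ |\Im y|<\mu\min(\Re y,1)\}.
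\]
We assume that, for some constants $c_0,\rho_*>0$,
\begin{gather}
4c_0\le\rho_0\le c_0^{-1}\quad\text{on }\R^2_+,\label{H1}\\
\sum_{|\beta|\le20}\ \sup_{\mu,\mu'<8\mu_0}\big\|\pa_{x,y}^\beta(\rho_0-\rho_*,U_0)\big\|_{L^2(\pa D_{\mu'}\times\pa\Omega_\mu)}<\infty,\label{H2}\\
\pa_t^kU^\e|_{t=0,\,y=0}=0\quad\text{for }0\le k\le9\text{ and all small }\e>0.\label{H3}
\end{gather}
In the compatibility conditions \eqref{H3}, the time derivatives are computed from \eqref{CNS}.

\begin{theorem}\label{main}
Under \eqref{H1}--\eqref{H3} there are $T,C>0$, and solutions of \eqref{Euler} and \eqref{Prandtl} on $[0,T]$, with the following property. For each $\e\in(0,1]$, the system \eqref{CNS} has a unique solution on $[0,T]$. It is real analytic for $t>0$, $y>0$, and for all $t\in[0,T]$
\[
\big\|\big(\rho^\e-\rho^e,\ u^\e-u^e-u^p(t,x,\tfrac y\e),\ v^\e-v^e-\e v^p(t,x,\tfrac y\e)\big)\big\|_{L^2_{x,y}\cap L^\infty_{x,y}}\le C\e.
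\]
Uniqueness holds among solutions with $\rho,\rho^{-1},U,\na U$ bounded and $(\rho-\rho_*,U)\in H^1((0,T)\times\R^2_+)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{WWZ}, where \eqref{H3} is assumed up to order $20$ and \eqref{H2} also includes time derivatives. We have corrected two slips in the arXiv statement. The $L^2$ bound must concern $\rho_0-\rho_*$, because $\rho_0\ge4c_0$. Also, the layer equation printed there lacks the factor $\nu$ and the term $u^p\pa_x\ov{u^e}$, both of which arise when the ansatz is inserted in \eqref{CNS}.
\end{remark}

\begin{remark}\label{rem:front}
With finitely many compatibility conditions, the Euler solution may have a weak singularity on the sonic front that leaves the corner $t=y=0$. Take $\rho_0=\rho_*$, $u_0=0$, $v_0=y^{100}e^{-y-x^2}$. Suppose the Euler solution stayed holomorphic and bounded in a fixed $D_\mu\times\Omega_\mu$. It would then be analytic in $(t,x,y)$ for $y>0$, and so would agree near the origin with the Cauchy--Kovalevskaya solution in the whole plane. The latter has $\pa_t^{100}v\ne0$ at the origin, which contradicts the boundary condition. Thus the bounds in such domains stated in \cite[Appendix A]{WWZ} cannot hold for all admissible data. Our uniform analytic bounds concern only directions tangent to the wall and to the front.
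\end{remark}

\subsection{Sketch of the proof}
The obstacle is the term $v^R\pa_y[u^p(t,x,y/\e)]$ in the equation for the error, whose coefficient has size $1/\e$. It is observed in \cite{WWZ} that Hardy's inequality and the mass equation convert it into a time derivative. That derivative is removed there by an integration by parts in time and repeated substitution of the equations, since analyticity in $t$ would need infinitely many compatibility conditions.

\smallskip
\underline{$\bullet$ The scaling field.} Analyticity along $S_0=t\pa_t+y\pa_y$ needs no such conditions, because $S_0$ is tangent to $t=0$. For the acoustic system $\pa_tr+\pa_yv=f$, $\pa_tv+\pa_yr=g$ we have
\begin{equation}\label{toy}
(y\mp t)\pa_y(r\pm v)=S_0(r\pm v)-t(f\pm g).
\end{equation}
The layer vanishes initially, so $|\pa_y[u^p]|\le Ct/y$. Hardy's inequality for $(y-t)v$ then gives
\[
\|v\,\pa_y[u^p]\|_{L^2}\le C\big(\|v\|_{L^2}+\|S_0(r,v)\|_{L^2}+t\|(f,g)\|_{L^2}\big).
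\]
The singular term therefore costs one derivative $S_0$, which analyticity recovers.

\smallskip
\underline{$\bullet$ Contraction.} Once the front is straightened to $y=t$, the identity \eqref{toy} also controls the variable-coefficient transport terms. What remains is a linear operator that does not involve the layer, and one resolvent estimate inverts it. The error is then a fixed point, so no bootstrap or separate local existence theory is needed. A residual of size $\e^{3/2}$ suffices, so we need no second Prandtl profile and no density layer. The same scheme constructs the Euler and Prandtl solutions.

\smallskip
Identities like \eqref{toy} come from the work of Klainerman and Sideris \cite{KS} and of Sideris and Thomases \cite{ST} on decay for large time. Straightening a sonic front is classical, see \cite{Me}. So are norms with a shrinking radius of analyticity \cite{Nir,Nis,SC,KV}. We also use Angenent's parameter trick \cite{An}, and the way Matsumura and Nishida \cite{MN} recover the normal derivative of the density. The approximate solution is a shortened form of the one in \cite{WWZ}.

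\subsection{Organization and notations}
Section 2 contains the norms and the two main lemmas. The error system is derived in Section 3 and estimated in Section 4. Section 5 concludes the proof. The profiles are constructed in the appendix.

We work on $[0,T]$ with $T=1/\la$. The radius $\tau$ in \eqref{norm} is fixed first and is small, and then $\la$ is taken large. Constants in $\lesssim$ do not depend on $\e$, $\la$, or the index $n$ below. The letter $\delta$ denotes any quantity that tends to $0$ as $\la\to\infty$, uniformly in $\e$, the other parameters being fixed.

Rescaling $\rho,U,t,\nu,\sigma$, we may assume $\rho_*=1$ and $P'(\rho)=\rho^{\gamma-1}$. Put $\gamma'=(\gamma-1)/2$, $c=\rho^{\gamma'}=1+\gamma'r$, $b(r)=1/\rho$ and $b_0=1/\rho_0$. For $W=(r,u,v)$, with initial value $W_0$, the equations become
\begin{gather*}
\pa_tW+A_1(W)\pa_xW+A_2(W)\pa_yW=\e^2(0,b(r)\cL U),\\
A_1=\begin{pmatrix}u&c&0\\c&u&0\\0&0&u\end{pmatrix},\qquad
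A_2=\begin{pmatrix}v&0&c\\0&v&0\\c&0&v\end{pmatrix}.
\end{gather*}
The matrix $A=A_2(0)$ satisfies $Ae_j=je_j$, where $e_0=(0,1,0)$ and $e_{\pm1}=(1,0,\pm1)/\sqrt2$.

\section{Analytic functional spaces and technical lemmas}

\subsection{Analytic functional spaces}
We denote by $Y\ge0$ the normal coordinate in which the front is $Y=t$, and write $\na=(\pa_x,\pa_Y)$. Let
\[
\ph=\tanh,\qquad S=\ph(t)\pa_t+\ph(Y)\pa_Y,\qquad Z=(\pa_x,S),\qquad H=\pa_t+A\pa_Y.
\]
The two fields $Z$ commute, and they are tangent to $t=0$, to $Y=0$ and to $Y=t$.

Our norms carry a weight $e^{-\ka t}$ with $\ka=\la(n+1)$, $n\ge0$. We write $\|\cdot\|_{X,n}$ when $n$ matters. Set
\[
\|f\|_{\cA^k}=\sum_{|\beta|\le k}\sup_{t\le T}e^{-\ka t}\|\pa^\beta_{t,x,Y}f(t)\|_{L^\infty},
\]
and define $\cB^k$ in the same way with $L^2\cap L^\infty$. In the subspaces $\cA_0^k$ and $\cB^k_0$, all derivatives of order less than $k$ vanish at $t=0$. For $f$ vanishing at $t=0$, let $\|f\|_2$ and $\|f\|_\infty$ be the $L^2_Y$ and $L^\infty_Y$ norms of
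\[
Y\mapsto\|e^{-\ka t}Df\|_{L^2_{t,x}},\qquad Df=(f,\pa_tf,\pa_xf,\pa_t\pa_xf).
\]
All these norms satisfy
\begin{equation}\label{mono}
\|f\|_{X,n+1}\le\|f\|_{X,n}\le e\|f\|_{X,n+1}.
\end{equation}
To any family of norms $\|\cdot\|_{X,n}$ we attach the analytic norm
\begin{equation}\label{norm}
\N f_X=\sum_\al\frac{\tau^{|\al|}}{\al!}\|Z^\al f\|_{X,|\al|}.
\end{equation}

We call $f$ \emph{$Z$-analytic in $X$} if $\|Z^\al f\|_X\le C^{|\al|+1}\al!$ on a fixed time interval, with the weight omitted. In that case $\N f_X\lesssim1$ for small $\tau$ and all large $\la$. Conversely, $\N f_X<\infty$ implies $Z$-analyticity. If $f$ is $Z$-analytic in $\cA^k$ and $\Gamma$ is analytic near the closure of its range, then $\Gamma(f)$ is $Z$-analytic in $\cA^k$: apply $\Gamma$ to the convergent series $\sum p^\al Z^\al f/\al!$.

The flow of $Z$ is $\Phi_p(t,x,Y)=(t_p,x+p_1,Y_p)$, where $\sinh Y_p=e^{p_2}\sinh Y$ and likewise for $t_p$. The Taylor coefficients of $f\circ\Phi_p$ in $p$ are $Z^\al f/\al!$. For small complex $p$ we have $|Y_p-Y|\lesssim|p|\ph(Y)$. Hence \eqref{H2} and the mean value inequality on bidiscs of radii comparable to $\mu_0$ and $\mu_0\ph(Y)$ bound $\pa^\beta(\rho_0-1,U_0)\circ\Phi_p$ in $L^2$. By Cauchy's estimate,
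\begin{equation}\label{data}
W_0\text{ is $Z$-analytic in }H^{20}(\R^2_+)\subset W^{18,\infty}(\R^2_+).
\end{equation}

The flow also describes all commutators. We have
\[
(\pa_Yg)\circ\Phi_p=q_p(Y)\,\pa_Y(g\circ\Phi_p),\qquad q_p(Y)=\Big(1+\frac{e^{-2p_2}-1}{\cosh^2Y}\Big)^{1/2}=\sum_jp_2^j\,q^{(j)}(Y),
\]
and the same formula with $t$ in place of $Y$. The Taylor coefficients of $q_p^{\pm1}$ are bounded by $C_k^{j+1}$ in $C^k$. For $\pa=\pa_t$ or $\pa_Y$ it follows that
\begin{equation}\label{leibniz}
\frac{Z^\al(f\pa g)}{\al!}=\sum_{\al'+\al''+(0,j)=\al}\frac{q^{(j)}Z^{\al'}f}{\al'!}\ \pa\,\frac{Z^{\al''}g}{\al''!}.
\end{equation}
Summing, we obtain for small $\tau$ the implication
\begin{equation}\label{rule}
\|f\pa g\|_{X,n+n'}\lesssim\|f\|_{X',n}\|g\|_{X'',n'}\quad\Longrightarrow\quad\N{f\pa g}_X\lesssim\N f_{X'}\N g_{X''}.
\end{equation}
The same holds without $\pa$. It also holds when $f$ or $g$ is required to vanish on the wall, the front or the corner, since the factors in \eqref{leibniz} inherit this property. Likewise, in \eqref{norm} a derivative may be placed on either side of $Z^\al$, up to constants. For $\pa_Y^2$ this produces an additional term with $\pa_Y$.

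\subsection{Some useful lemmas}

\begin{lemma}\label{lem:prod}
For small $\tau$ the following hold.
\begin{enumerate}
\item $\N{fg}_X\lesssim\N f_{\cA^k}\N g_X$ for $X=\cA^k,\cB^k$.
\item $\N{fg}_2\lesssim\N f_\infty\N g_2$, $\ \N{fg}_\infty\lesssim\N f_\infty\N g_\infty$, and $\N f_\infty^2\lesssim\N f_2\N{\pa_Yf}_2$.
\item If $a$ and $\pa_ta$ are $Z$-analytic in $L^\infty$, multiplication by $a$ is bounded for $\N\cdot_2$ and $\N\cdot_\infty$. Its norm is $\lesssim T$ if $a|_{t=0}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f(0)=0$, Young's inequality gives
\begin{equation}\label{poincare}
\|e^{-\ka t}f\|_{L^\infty_t}\le\|e^{-\ka t}\pa_tf\|_{L^2_t},\qquad\ka\|e^{-\ka t}f\|_{L^m_t}\le\|e^{-\ka t}\pa_tf\|_{L^m_t}\quad(m=2,\infty).
\end{equation}
The product bounds follow from this, the embedding $H^1(\R)\subset L^\infty$, and Leibniz's rule. The last bound in (2) follows from $\|f\|_\infty^2\le2\|f\|_2\|\pa_Yf\|_2$ and Cauchy--Schwarz. For the last claim, note that $|Z^\al a|\le t\|\pa_tZ^\al a\|_{L^\infty}$. When $\pa_t$ falls on $Z^\al a$, the other factor gains $\ka^{-1}\le T$ by \eqref{poincare}.
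\end{proof}

For $w$ with values in $\R^3$ and $j\in\{-1,0,1\}$, put $w_j=w\cdot e_j$ and $d_j=\ph(Y)-j\ph(t)$. The identity \eqref{toy} takes the form
\begin{equation}\label{key}
d_j\,\pa_Yw_j=Sw_j-\ph(t)(Hw)_j.
\end{equation}
We call a matrix $B(t,x,Y)$ \emph{admissible} if $Be_j=0$ wherever $d_j=0$. This means $Be_1=0$ on the front, $Be_0=0$ on the wall, and $Be_{-1}=0$ at the corner. Set
\[
\|w\|_{X*}=\|w\|_X+\|Zw\|_X+T\|Hw\|_X.
\]

\begin{lemma}\label{lem:key}
If $B$ is admissible and $k\ge1$, then
\[
\|B\pa_Yw\|_{\cB^k,n+n'}\lesssim\|B\|_{\cA^k,n}\|w\|_{\cB^k*,n'},\qquad
\|B\pa_Yw\|_{2,n+n'}\lesssim\|B\|_{\cA^3,n}\|w\|_{2*,n'}.
\]
By \eqref{rule}, the same bounds hold for the analytic norms.
\end{lemma}

\begin{proof}
Since $|d_j|\gtrsim\min(|Y-jt|,1)$, we have $|Be_j|\lesssim|d_j|\,\|B\|_{W^{1,\infty}}$, where the norm is taken over times at most $t$. Thus \eqref{key} gives
\begin{equation}\label{point}
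|B\pa_Yw|\lesssim\|B\|_{W^{1,\infty}}\big(|Sw|+t|Hw|\big).
\end{equation}
In $\pa^\beta(B\pa_Yw)$ with $|\beta|\le k$, only $B\pa_Y\pa^\beta w$ can contain more than $k$ derivatives of $w$. We apply \eqref{point} to $\pa^\beta w$ and note that $[S,\pa^\beta]$ has order at most $k$. No measure appears on the front, since $Be_1$ vanishes there and $d_0,d_{-1}$ do not.

For the second bound, $\pa_xB$ is admissible as well. So \eqref{point} covers all terms of $D(B\pa_Yw)$ except $\pa_tB\,\pa_Yw$ and its $x$-derivative. With $\Pi=I-A^2$ the projection on $e_0$, write
\[
\pa_tB\,\pa_Yw=(\pa_tB\,\Pi)\pa_Yw+\pa_tB\,A(Hw-\pa_tw).
\]
The matrix $\pa_tB\,\Pi$ is admissible. The terms $Hw$ and $\pa_xHw$ gain a factor $T$ by \eqref{poincare}.
\end{proof}

The next lemma turns an estimate with a large parameter into the gain of one derivative $Z$. For a linear differential operator $L$, define $L_p$ by $(Lw)\circ\Phi_p=L_p(w\circ\Phi_p)$. The space $E$ below incorporates the homogeneous initial and boundary conditions.

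\begin{lemma}\label{lem:gain}
Let $L:E\to X$ be an isomorphism, where $X$ satisfies \eqref{mono}. Assume:
\begin{enumerate}
\item[(a)] $\ka\|w\|_X\lesssim\|w\|_E\lesssim\|Lw\|_X+\|Zw\|_X$, and the last term can be omitted for $n\ge n_0$;
\item[(b)] $L_p$ is holomorphic in a fixed polydisc, where $\|L_pw\|_X\lesssim\|w\|_E+\|Zw\|_X$;
\item[(c)] if $Z^\al F\in X$ for all $\al$, then $Z^\al L^{-1}F\in E$ for all $\al$.
\end{enumerate}
Then, for small $\tau$ and large $\la\tau$, uniformly in $n_0$, the function $w=L^{-1}F$ satisfies
\[
\N w_E+\la\tau\big(\N w_X+\N{Zw}_X\big)\lesssim\N F_X.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_N$ be the part $|\al|\le N$ of the series $\N w_E$. It is finite by (c). Shifting the index and using $\la(n+1)\|\cdot\|_{X,n}\lesssim\|\cdot\|_{E,n}$, we get
\begin{equation}\label{shift}
\sum_{|\al|<N}\frac{\tau^{|\al|}}{\al!}\|Z^\al(w,Zw)\|_{X,|\al|}\lesssim\frac{\Sigma_N}{\la\tau}.
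\end{equation}
Expand $L_p=\sum p^\beta L^{(\beta)}$. By Cauchy's estimate, $L^{(\beta)}$ obeys the bound in (b) with a factor $C^{|\beta|}$. Moreover,
\[
L\frac{Z^\al w}{\al!}=\frac{Z^\al F}{\al!}-\sum_{0\ne\beta\le\al}L^{(\beta)}\frac{Z^{\al-\beta}w}{(\al-\beta)!}.
\]
For $N\ge n_0$, (a) and \eqref{shift} now give $\Sigma_N\lesssim\N F_X+(\tau+(\la\tau)^{-1})\Sigma_N$. We absorb the last term and let $N\to\infty$.
\end{proof}

\begin{remark}\label{rem:c}
For the two viscous operators used below, $p\mapsto L_p$ is smooth with values in the bounded operators $E\to X$, for fixed $\e$ and $n$. Then (c) is automatic, as in \cite{An}. Indeed, composition with $\Phi_p$, for real $p$ with $p_2\le0$, is a strongly continuous semigroup on these $L^2$-based spaces, generated by the fields $Z$. So $F\circ\Phi_p$ is smooth in $p$, and hence so is $w\circ\Phi_p=L_p^{-1}(F\circ\Phi_p)$.
\end{remark}

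\section{Approximate solutions and error system}

\subsection{Approximate solutions}
Let $\theta=\log(\sinh Y/\sinh t)$ and $\chi=\chi_0(\theta)$, where $\chi_0\in C_c^\infty(-1,1)$ takes values in $[0,1]$ and equals $1$ near $0$. Then $Z\chi=0$ and $|\pa^\beta\chi|\lesssim t^{-|\beta|}$, and $Y$ is comparable to $t$ on the support of $\chi$. By Taylor's formula,
\begin{equation}\label{chi}
\N{\chi f}_{\cA^k}\lesssim\N f_{\cA^k}\quad\text{if the derivatives of $f$ of order less than $k$ vanish at }t=Y=0.
\end{equation}
The front will be $y=t+h(t,x)$, and we straighten it by
\[
y=Y+\psi(t,x,Y),\qquad\psi=\chi h,\qquad J=(1+\psi_Y)^{-1}.
\]
The derivatives $\pa_t,\pa_x,\pa_y$ become $\pa_t-J\psi_t\pa_Y$, $\pa_x-J\psi_x\pa_Y$, $J\pa_Y$. Let $\cL_\psi$ be the transform of $\cL$. The system now reads $\cN_\e(W)=0$, where
\begin{gather*}
\cN_\e(W)=\pa_tW+A_1(W)\pa_xW+A_\psi(W)\pa_YW-\e^2(0,b(r)\cL_\psi U),\\
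A_\psi=J(A_2-\psi_xA_1-\psi_tI).
\end{gather*}
Let $\Theta$ be the rotation of $\R^3$ that fixes $(1,0,0)$ and sends $(0,0,1)$ to $(0,-\psi_x,1)/\sqrt{1+\psi_x^2}$. From now on $z=Y/\e$. The following is proved in the appendix.

\begin{proposition}\label{prop:app}
We have $\cL U_0|_{y=0}=0$, and on some time interval independent of $\e$ the following hold.
\begin{enumerate}
\item There is $h$ such that $\psi$ and $\psi_x$ are $Z$-analytic in $\cA^9_0$, $|\psi_Y|\le\frac12$, and \eqref{Euler} has a solution $W^e(t,x,Y)$ that is $Z$-analytic in $\cB^8$. Its derivatives of order less than $8$ vanish at the corner, and $\Theta^{-1}A_\psi(W^e)\Theta-A$ is admissible.
\item The system \eqref{Prandtl} has a solution such that each $f=\pa_t^j\pa_z^l(u^p,v^p)$ with $j\le2$, $l\le3$ vanishes at $t=0$ and satisfies
\[
\big\|Z^\al[f(t,x,Y/\e)]\big\|_{L^2_x\cap L_x^\infty}\le C^{|\al|+1}\al!\,e^{-z}.
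\]
\item The linearized Euler system $\cN_0'(W^e)W^1=0$, $\ov{v^1}=-\ov{v^p}$, has a solution that is $Z$-analytic in $\cB^4_0$.
\end{enumerate}
\end{proposition}

Define $W^a=W^o+W^b$, where
\[
W^o=W^e+\e W^1+\e^2t\,(0,b_0\cL U_0)(x,Y),\qquad W^b=\big(0,\ u^p-\e\ov{u^1}e^{-z},\ \e v^p\big).
\]
Then $W^a|_{t=0}=W_0$ and $U^a|_{Y=0}=0$. For small $T$, the sound speed $c^a$ is bounded below.

To describe coefficients, we write $a=O(\omega)$ if, uniformly in $\e$,
\[
|\pa_t^j(\e\pa_Y)^iZ^\al a|\le C^{|\al|+1}\al!\,\omega\qquad\text{for all $\al$ and }i,j\le1.
\]
The symbol $O_0$ denotes a coefficient $O(1)$ that vanishes at $t=0$. The fields $Z$ preserve the order of vanishing at the wall, so Taylor's formula gives
\begin{equation}\label{taylor}
f-\ov f=O(Y+\e),\qquad v^e-Y\ov{\pa_Yv^e}=O((Y+\e)^2),\qquad\pa^\beta\psi=O(Y^2)
\end{equation}
for $f=W^e,W^1,b(r^e)$ and $|\beta|\le3$.

\begin{lemma}\label{lem:res}
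Let $\|F\|_X=\|F\|_2+\e^2\|\na F_r\|_2$, where $F_r$ is the first component of $F$. Then $\cN_\e(W^a)$ vanishes at $t=0$, and $\N{\cN_\e(W^a)}_X\lesssim\e^{3/2}$ for small $\tau$.
\end{lemma}

\begin{proof}
At $t=0$, both $W^1$ and $W^b$ vanish with their first time derivatives, and the last term of $W^o$ cancels the viscous term. This proves the first claim. By the equations for $W^e$ and $W^1$, $\cN_\e(W^o)$ is $\e^2$ times a function that is $Z$-analytic in $X$, uniformly in $\e$.

Each term of $\cN_\e(W^a)-\cN_\e(W^o)$ contains a factor from $W^b$. By \eqref{taylor}, its three components are, up to $O(\e e^{-z/4})$,
\begin{gather*}
u^p\pa_xr^e+c^e(\pa_xu^p+\pa_zv^p),\\
\pa_tu^p+(u^e+u^p)\pa_xu^p+u^p\pa_xu^e+(\e^{-1}v^e+v^1+v^p)\pa_zu^p-\nu b(r^e)\pa_z^2u^p,\\
u^p\pa_xv^e.
\end{gather*}
With an error of the same size we replace $\e^{-1}v^e$ by $z\ov{\pa_Yv^e}$, and the other outer functions by their traces. All three expressions then vanish, by \eqref{Prandtl} and $\ov{v^e}=0$. The error bounds also hold in $L^2_x$, thanks to the factor from $W^b$. Finally, $\|\e e^{-z/4}\|_{L^2_Y}\lesssim\e^{3/2}$.
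\end{proof}

In the rest of Sections 3--5, $X$ is the space of Lemma \ref{lem:res}.

\subsection{Error system}
We look for the solution in the form
\[
W=W^a+QR,\qquad R=(r^R,U^R)=(r^R,u^R,v^R),\qquad Q=\operatorname{diag}(\vartheta,1,1)\,\Theta,
\]
where $\vartheta=c^e+\chi(1-c^e)$. This factor equals $1$ on the front, and it makes $c^a/\vartheta-1=O_0$. By \eqref{chi}, $Q^{\pm1}$ are $Z$-analytic in $\cA^8$. The matrix $B=Q^{-1}A_\psi(W^e)Q-A$ is admissible, since $Q=\Theta$ on the front and $Qe_0=\Theta e_0=e_0$ on the wall. Put
\[
L_\e R=\big(\pa_tr^R+\dv U^R,\ \ \pa_tU^R+\na r^R-\e^2b_0\cL U^R\big),
\]
where $\dv$, $\cL$ and $b_0$ are taken in the variables $(x,Y)$. The error system is
\begin{equation}\label{error}
L_\e R=-Q^{-1}\cN_\e(W^a)-G(R),\qquad U^R|_{Y=0}=0,\qquad R|_{t=0}=0,
\end{equation}
with $G(R)=Q^{-1}\big(\cN_\e(W)-\cN_\e(W^a)\big)-L_\e R$.

To expand $G$, note that $u^p$ enters $A_\psi$ only through $\psi_xu^p$, so that $A_\psi(W^a)-A_\psi(W^e)=O(\e)$. We also have
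\[
\pa_YW^a=\pa_Yu^p\,e_0+O(1),\qquad\big(A_\psi(W)-A_\psi(W^a)\big)e_0=v^Re_0+O(Y^2)R,
\]
and $\e^2\cL_\psi U^a=O(1)$. Therefore
\begin{equation}\label{G}
\begin{aligned}
G(R)={}&B\pa_YR+v^R\pa_Yu^p\,e_0+O(1)(R,\pa_xR,\e\na R)+O(1)R\,(R,\na R)\\
&+\e^2O_0\na^2U^R+\big(b(r)-b(r^a)\big)\Big(O(1)+O(\e^2)(U^R,\na U^R,\na^2U^R)\Big).
\end{aligned}
\end{equation}
Here a product of lists stands for a sum of products of their entries. We need the first component in more detail. The physical divergence of $U^a$ is $O(1)$, so
\begin{equation}\label{Gr}
G_r(R)=u\pa_xr^R+V\pa_Yr^R+\big(O_0+O(1)r^R\big)\na U^R+O(1)R+O(1)RR,
\end{equation}
where $(u,v)$ is the velocity of $W$ and $V=J(v-\psi_xu-\psi_t)$. Thus $V=V^a+m\cdot U^R$, where $V^a$, $m$ and their gradients are $O(1)$, and $V^a|_{Y=0}=0$.

\section{Estimates for the error system}

\subsection{The linear estimate}

\begin{proposition}\label{prop:lin}
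Let $\tau$ be small, $\la$ large and $\N F_X<\infty$. The problem $L_\e R=F$, $U^R|_{Y=0}=0$, $R|_{t=0}=0$ has a unique solution, and
\begin{gather}
\N R_{2*}+\e\N{\na R}_2+\e^2\N{Z\na r^R}_2\le\delta\N F_X,\label{lin1}\\
\e^2\N{\na^2U^R}_2+\e^2\N{\pa_t\na r^R}_2\lesssim\N F_X,\label{lin2}\\
\e^{-1}\N R_\infty+\N{\na U^R}_\infty\le\delta\e^{-3/2}\N F_X.\label{lin3}
\end{gather}
\end{proposition}

\begin{proof}
We take the Laplace transform in time and drop the superscript $R$. Consider
\begin{equation}\label{resolvent}
sr+\dv U=f,\qquad sU+\na r-\e^2b_0\cL U=g,\qquad r\in H^1,\quad U\in H^2\cap H^1_0,
\end{equation}
with $\ka=\Re s$ larger than a constant independent of $\e$. Let $\|\cdot\|$ be the norm of $L^2(\R^2_+)$, and put $F=(f,g)$ and
\[
N_0=\|F\|+\e^2\|\na f\|,\qquad N=N_0+\|r_x\|,\qquad\ell=\e\ka^{1/2}+\e^2|s|\lesssim1+\e^2|s|.
\]
We claim that
\begin{equation}\label{claim}
\ka\|R\|+\e\ka^{1/2}\|\na U\|+\ell\|\na r\|+\e^2\|\na^2U\|\lesssim N\lesssim\Big(1+\frac1{\ka\e^2}\Big)N_0.
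\end{equation}

\underline{Step 1. Energy.} Take the inner product of \eqref{resolvent} with $R$. The acoustic terms give $2i\Im\langle\dv U,r\rangle$, and the term with $\na b_0$ is absorbed for large $\ka$. The real part and then the modulus of the identity yield
\[
\ka\|R\|^2+\e^2\|\na U\|^2\lesssim\|F\|\|R\|,\qquad|s|\|R\|\lesssim\|F\|+\|\na U\|.
\]
Hence $\ka\|R\|+\e\ka^{1/2}\|\na U\|\lesssim\|F\|$ and $\e\ka^{1/2}|s|\|R\|\lesssim(1+\e\ka^{1/2})\|F\|$. We also get $\e^2|s|^2\|R\|^2\lesssim\e^2\|F\|^2+\|F\|\|R\|$, and so $\e^2|s|^2\|R\|\lesssim(1+\e^2|s|)\|F\|$. Altogether,
\begin{equation}\label{sR}
\ell\,|s|\|R\|\lesssim(1+\e^2|s|)\|F\|.
\end{equation}

\underline{Step 2. Tangential derivative.} The function $R_x$ solves \eqref{resolvent} weakly, with right side $(f_x,\ g_x+\e^2\pa_xb_0\,\cL U)$. Test with $\e^2R_x$ and integrate by parts once in the velocity forcing. Since $\e^2\|\na U\|\lesssim N_0$, we find
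\[
\ka\e^2\|R_x\|^2+\e^4\|\na U_x\|^2\lesssim N_0\|r_x\|+N_0^2.
\]
This gives the second inequality in \eqref{claim}, and $\e^2\|\na U_x\|\lesssim N$. From $sr_x=f_x-\dv U_x$ we then get $\ell\|r_x\|\lesssim N$.

\underline{Step 3. Normal derivatives.} By Step 2, with $\nu'=2\nu+\sigma>0$,
\[
\|su-\e^2\nu b_0u_{YY}\|+\|sv+r_Y-\e^2\nu'b_0v_{YY}\|\lesssim N.
\]
Testing the first expression with $-u_{YY}$ and taking real parts gives $\e^2\|u_{YY}\|\lesssim N$. In the second we insert $v_{YY}=f_Y-sr_Y-u_{xY}$ and obtain
\[
\|(1+\e^2\nu'b_0s)\,r_Y\|\lesssim N+|s|\|R\|.
\]
As $\Re s>0$, we have $|1+\e^2\nu'b_0s|\gtrsim1+\e^2|s|$. So \eqref{sR} gives $\ell\|r_Y\|\lesssim N$, and then $\e^2\|v_{YY}\|\lesssim N$. This proves \eqref{claim}.

\underline{Step 4. Conclusion.} For fixed $\e$ and large real $s$, eliminating $r$ turns \eqref{resolvent} into a small perturbation of the Dirichlet problem for $s-\e^2b_0\cL$. It is therefore uniquely solvable. By \eqref{claim} and the continuity method, this holds for every $s$ considered above. We extend the forcing by zero outside $[0,T]$. The Paley--Wiener and Plancherel theorems give a solution of the evolution problem, together with \eqref{claim} in weighted $L^2_t$ norms. It is unique by the energy identity.

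We apply this to $R$, and also to $\pa_tR$, which is allowed because $F|_{t=0}=0$. We then apply it to their $x$-derivatives, for which the commutator $\e^2\pa_xb_0\,\cL$ has just been estimated. This proves condition (a) of Lemma \ref{lem:gain}, with $n_0=\e^{-2}$, for
\[
\|R\|_E=\ka\|R\|_X+\e\ka^{1/2}\|\na R\|_2+\e^2\|\na^2U\|_2+\e^2\|\pa_t\na r\|_2+\|L_\e R\|_X.
\]
Since $L_\e R=HR+A_1(0)\pa_xR-\e^2(0,b_0\cL U)$, we have $\|HR\|_2\lesssim\|R\|_E+\|\pa_xR\|_2$. Next,
\begin{equation}\label{Hp}
H_p=q_p(t)H+\big(q_p(Y)-q_p(t)\big)A\,\pa_Y,
\end{equation}
and the matrix in the last term is admissible. So Lemma \ref{lem:key} bounds $\|H_pR\|_2$ as required in (b). The viscous part of $(L_\e)_pR$ is bounded by $\|R\|_E$. So is $\e^2\na$ of its first component $q_p(t)r_t+u_x+q_p(Y)v_Y$. This proves (b), and (c) follows from Remark \ref{rem:c}.

Lemma \ref{lem:gain} and $\ka\ge\la$ now give \eqref{lin1} and \eqref{lin2}. These imply \eqref{lin3}, by the last inequality of Lemma \ref{lem:prod}(2).
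\end{proof}

\subsection{Estimate of the singular term}

\begin{lemma}\label{lem:sing}
If $v^R|_{Y=0}=0$, then $\N{v^R\pa_Yu^p}_2\lesssim\N R_{2*}$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:app}(2) gives $\pa_Yu^p=O(te^{-z}/\e)=O(t/Y)$. Let $w=(r,u,v)$ with $v|_{Y=0}=0$. We have $\ph(t)=\ph(Y)-d_1$, $|d_1|\le d_{-1}$ and $v=(w_1-w_{-1})/\sqrt2$. Hardy's inequality for $d_1v$ and \eqref{key} give, in $L^2_Y$,
\[
\Big\|\frac tYv\Big\|\lesssim\|v\|+\|\pa_Y(d_1v)\|\lesssim\|w\|+\|Sw\|+t\|Hw\|.
\]
Apply this to $w=DZ^\al R$ and use Leibniz's rule.
\end{proof}

\subsection{Estimate of $G$}

\begin{lemma}\label{lem:G}
Fix a small $\tau$ and any $M>0$. For large $\la$, the map $F\mapsto G(L_\e^{-1}F)$ is Lipschitz for $\N\cdot_X$, with constant $\delta$, on the ball $\N F_X\le M\e^{3/2}$.
\end{lemma}

\begin{proof}
Let $R=L_\e^{-1}F$. By \eqref{lin3} and Lemma \ref{lem:prod}, the functions $\e^{-1}R$ and $\na U^R$ are multipliers of norm $\delta$ for $\N\cdot_2$ and $\N\cdot_\infty$. So are the coefficients $O_0$, while the coefficients $O(1)$ are bounded multipliers. We first show that $\N{G(R)}_X\le\delta\N F_X$.

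Consider \eqref{G} in the norm $\N\cdot_2$. The first three terms are bounded by Lemma \ref{lem:key}, Lemma \ref{lem:sing} and \eqref{lin1}. In the fourth we write $R\na R=(\e^{-1}R)(\e\na R)$. The fifth is bounded by \eqref{lin2}. For the last one, expand $b(r)-b(r^a)=\sum_{j\ge1}O(C^j)(r^R)^j$ and use \eqref{lin1} and \eqref{lin2}.

Now apply $\e^2\na$ to \eqref{Gr}. The terms with second derivatives of $R$ are
\[
\e^2u\,\pa_x\na r^R,\qquad\e^2\big(O_0+O(1)r^R\big)\na^2U^R,\qquad\e^2V\pa_Y\na r^R.
\]
Every other term is $R$ or $\e\na R$ times a bounded multiplier, since in each product of two gradients one factor is $\na U^R$. The first two terms displayed are bounded by \eqref{lin1} and \eqref{lin2}. In the third, $V$ vanishes on the wall, so $V/\ph(Y)$ is controlled by $V$ and $\pa_YV$. By \eqref{rule} and $\ph(Y)\pa_Y=S-\ph(t)\pa_t$,
\[
\e^2\N{V\pa_Y\na r^R}_2\lesssim\big(1+\N{(U^R,\pa_YU^R)}_\infty\big)\,\e^2\big(\N{S\na r^R}_2+T\N{\pa_t\na r^R}_2\big)\le\delta\N F_X.
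\]

All these bounds are multilinear in $R$, and the series for $b$ converges geometrically. Applying them with one factor at a time replaced by a difference gives the Lipschitz bound.
\end{proof}

\section{Proof of Theorem \ref{main}}

\underline{Existence and convergence.} Fix a small $\tau$. By Lemma \ref{lem:res}, there is $M$, independent of $\e$ and $\la$, such that $\N{Q^{-1}\cN_\e(W^a)}_X\le\frac12M\e^{3/2}$. Take $\la$ large, independently of $\e$. By Lemma \ref{lem:G} and $G(0)=0$, the map
\[
F\longmapsto-Q^{-1}\cN_\e(W^a)-G(L_\e^{-1}F)
\]
is a contraction of the ball $\N F_X\le M\e^{3/2}$. Its fixed point gives a solution $R=L_\e^{-1}F$ of \eqref{error}, and so a solution $W=W^a+QR$ of \eqref{CNS} on $[0,1/\la]$. Since $|r-r_0|\le\delta$, the density is bounded above and below. By \eqref{lin1}, \eqref{lin3} and \eqref{poincare}, we have $\|R(t)\|_{L^2\cap L^\infty}\le C\e$. Hence
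\[
\|W-W^e-(0,u^p,\e v^p)(t,x,Y/\e)\|_{L^2\cap L^\infty}\le C\e.
\]
The map $Y\mapsto y$ is uniformly bi-Lipschitz, with $y\ge Y/2$ and $|y-Y|\lesssim Y^2$. Replacing $Y/\e$ by $y/\e$ therefore changes a profile $f$ by at most $C\e z^2\int_{z/2}^\infty|\pa_z^2f|\,dz'$. This is at most $C\e$ in $L^2\cap L^\infty$. Since $\rho$ is a smooth function of $r$, the stated estimate follows.

\smallskip
\underline{Uniqueness.} Fix $\e$ and use the original variables. Our solution belongs to the stated class. Moreover, $\na\rho^\e$ and $\pa_tU^\e$ lie in $L^\infty+L^\infty_{t,x}L^2_y$, by Proposition \ref{prop:lin} and the equation. Let $(\rho,U)=(\rho^\e+\varrho,U^\e+w)$ be another solution in the class. Then
\begin{gather*}
\pa_t\varrho+\dv(\varrho U)=-\dv(\rho^\e w),\\
\rho(\pa_tw+U\cdot\na w)-\e^2\cL w=-\na\big(P(\rho)-P(\rho^\e)\big)-\varrho(\pa_tU^\e+U^\e\cdot\na U^\e)-\rho\,w\cdot\na U^\e.
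\end{gather*}
Testing with $(\varrho,w)$ and using $\|w\|_{L^2_xL^\infty_y}\lesssim\|w\|_{H^1}$, we get
\[
\frac d{dt}\int(\varrho^2+\rho|w|^2)+2\e^2\nu\|\na w\|_{L^2}^2\le C_\e\big(\|\varrho\|_{L^2}\|w\|_{H^1}+\|(\varrho,w)\|_{L^2}^2\big).
\]
Gronwall's lemma gives $(\varrho,w)=0$.

\smallskip
\underline{Analyticity.} We use the uniqueness part of the Nirenberg--Nishida theorem \cite{Nir,Nis}. It states that if $\mathcal F$ is continuous in $\theta$ and holomorphic in its other arguments, then the Cauchy problem for $\pa_\theta w=\mathcal F(\theta,\xi,w,\pa_\xi w)$ has locally at most one solution that is $C^1$ in $\theta$ with values in holomorphic functions of $\xi$.

For $t,Y>0$, take the coordinates $\theta$ and $\xi=(x,\log\sinh t)$, in which $Z=\pa_\xi$. By our bounds, $w=(r,U,\pa_\xi U,\pa_\theta U)$ is locally $H^1$ in $\theta$ with values in holomorphic functions of $\xi$. In the mass equation, the coefficient of $\pa_\theta r$ is $V/\ph(Y)-1/\ph(t)$. It is negative for small $T$, since $|V|\lesssim\ph(Y)$. By ellipticity of $\cL$, the momentum equation can be solved for $\pa_\theta^2U$. So $w$ satisfies a system of the above form, and it is $C^1$ in $\theta$.

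In the original variables, each surface $\theta=\mathrm{const}$ is thus analytic and noncharacteristic, and it carries analytic Cauchy data. The Cauchy--Kovalevskaya theorem provides a local analytic solution of the equations in \eqref{CNS} with these data. By the uniqueness just quoted, it equals $W$. Decreasing $T$ slightly to include the endpoint completes the proof.\qed

\appendix
\section{Well-posedness of the Euler and Prandtl equations}

We prove Proposition \ref{prop:app}. Each construction has its own $\tau$ and $\la$, chosen after the preceding one is finished.

\subsection{The compatibility conditions}
Let $W^0=\sum_{j\le8}\frac{t^j}{j!}\,\pa_t^jW^e|_{t=0}$, with the derivatives computed formally from \eqref{Euler}. By \eqref{data}, $W^0$ is $Z$-analytic in $\cB^9$. Because \eqref{H3} holds for all small $\e$ with the same data, it forces a high order of vanishing at the corner.

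\begin{lemma}\label{lem:flat}
We have $\cL U_0|_{y=0}=0$, and all derivatives of $W^0$ of order at most $8$ vanish at $t=y=0$. In particular, $W^0|_{y=0}=0$.
\end{lemma}

\begin{proof}
The expression in \eqref{H3} is a polynomial in $\e^2$ of degree at most $k$. Its constant and top coefficients give
\begin{equation}\label{comp}
\pa_t^kU^e=0,\qquad(b_0\cL)^kU_0=0\qquad\text{at }t=y=0,\quad k\le9.
\end{equation}
The tangential Euler equation is $\pa_x(c^2)=-2\gamma'(u_t+uu_x+vu_y)$. So for $k\le8$, the trace of $\pa_t^k(c^2-1)$ at the corner is independent of $x$. It lies in $L^2(\R)$, so it is zero. Hence $W^0|_{y=0}=0$.

Suppose that, for all $x$, the Taylor expansion of $W^0$ in $(t,y)$ has no terms of degree less than $j$, where $1\le j\le8$. The terms of degree $j$ then satisfy $r_t+v_y=v_t+r_y=u_t=0$ and vanish at $y=0$. So they are $r=v=0$ and $u=a(x)y^j$. If $j$ is even, the second condition in \eqref{comp} with $k=j/2$ gives $a=0$.

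If $j$ is odd, the terms of degree $j+1$ satisfy $r_t+v_y=-a'y^j$ and $v_t+r_y=0$, and vanish at $y=0$. So they are $r=0$ and $v=-a'y^{j+1}/(j+1)$. Thus $U_0$ equals the divergence-free field $(ay^j,-a'y^{j+1}/(j+1))$, up to one more power of $y$ in each component. On such fields $b_0\cL$ acts, to leading order in each component, as $\nu\pa_y^2$. The second component of $(b_0\cL)^{(j+1)/2}U_0$ on the wall is therefore $-\nu^{(j+1)/2}j!\,a'$. Hence $a'=0$, and $a=0$ because $a\in L^2(\R)$. The lemma follows by induction.
\end{proof}

\subsection{The compressible Euler equations}

\begin{lemma}\label{lem:H}
Let $k\ge2$, $\tau$ small and $\la$ large. If $\N F_{\cB^k_0}<\infty$, the problem $Hw=F$, $w|_{t=0}=0$, $(w_1-w_{-1})|_{Y=0}=0$ has a solution with
\[
\N w_{\cB^k*}\le\delta\N F_{\cB^k}.
\]
Its derivatives of order at most $k$ tend to $0$ as $t\to0$. Likewise, for $\eta(t,x)\in\cA_0^k$, the primitive $h=\int_0^t\eta$ satisfies $\N{(h,h_x)}_{\cA^k}\le\delta\N\eta_{\cA^k}$.
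\end{lemma}

\begin{proof}
Integration along the reflected characteristics gives $\|w(t)\|\lesssim\int_0^t\|F\|$, in $L^2$ and in $L^\infty$. We may differentiate the problem in $t$ and $x$, and the equation for $w_0$ also in $Y$. The other derivatives follow from $\pa_Yw_{\pm1}=\pm(F_{\pm1}-\pa_tw_{\pm1})$ and \eqref{poincare}. This gives the vanishing at $t=0$. It also gives condition (a) of Lemma \ref{lem:gain} for $X=\cB^k_0$ and $\|w\|_E=\ka\|w\|_X+\|Hw\|_X$. Condition (b) follows from \eqref{Hp} and Lemma \ref{lem:key}.

For (c), the identities $\ph'=1-\ph^2$ and \eqref{key} give
\[
(\pa_t+j\pa_Y+jd_{-j})Sw_j=\big(S+\ph'(t)+j\ph(t)d_{-j}\big)F_j.
\]
By induction, $Z^\al w\in\cB_0^{k-1}$ solves the same boundary problem, with an added smooth term of order zero and a right side in $\cB^k_0$. Integration along characteristics then puts it in $E$. So Lemma \ref{lem:gain} applies. The claim about $h$ is Lemma \ref{lem:gain} for $L=\pa_t$.
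\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:app}(1)]
We seek $W^e=\Theta\widehat W$, where $\widehat W=(\hat r,\hat u,\hat v)=W^0(t,x,Y)+w$ and $w=H^{-1}F$. The unknown $F$ lies in the ball $\N F_{\cB^8_0}\le M$.

\underline{The front.} Given $F$, we determine $h$ by
\begin{equation}\label{eikonal}
h_t=\sqrt{1+h_x^2}\ (1+\gamma'\hat r+\hat v)\big|_{Y=t}-1,\qquad h|_{t=0}=0.
\end{equation}
We solve for $\eta=h_t$ in the algebra with norm $|\eta|_\sharp=\N{(\eta,\eta_x)}_{\cA^8_0}$. Restriction to the front commutes with $Z$. By Lemma \ref{lem:flat}, the restriction of $W^0$ has norm $\lesssim T$. By Lemma \ref{lem:H}, that of $w$ has norm at most $\delta\N F_{\cB^8}$, and $|h_x|_\sharp\le\delta|\eta|_\sharp$. So \eqref{eikonal} is a contraction on the unit ball. Its solution satisfies $|\eta|_\sharp\le\delta$ and is $\delta$-Lipschitz in $F$. Also, by \eqref{chi},
\[
\N{(\psi,\psi_x)}_{\cA^9}\lesssim\N{(h,h_x)}_{\cA^9_0}\lesssim|\eta|_\sharp.
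\]

\underline{Admissibility.} Let $B=\Theta^{-1}A_\psi(\Theta\widehat W)\Theta-A$. On the front we have $J=1$, and $\Theta e_1$ is an eigenvector of $A_\psi$ with eigenvalue $\sqrt{1+h_x^2}\,(c+\hat v)-h_t$. This eigenvalue is $1$ by \eqref{eikonal}, so $Be_1=0$. Near the wall $\psi=0$, so on the wall $Be_0=\hat ve_0=0$. At the corner $B=0$. Thus $B$ is admissible for every $F$, and so is the difference of two such matrices.

\underline{The fixed point.} The equation $\cN_0(\Theta\widehat W)=0$ reads
\begin{equation}\label{fix}
F=-(H+B\pa_Y+C_1\pa_x+C_0)W^0-(B\pa_Y+C_1\pa_x+C_0)w,
\end{equation}
where $C_1=\Theta^{-1}A_1\Theta$ and $C_0=\Theta^{-1}(\pa_t+A_1\pa_x+A_\psi\pa_Y)\Theta$. The matrices $B,C_1,C_0$ are affine in $\widehat W$, and are convergent power series in the first derivatives of $\psi$ and $\psi_x$. For $\N\cdot_{\cA^8}$ they are therefore $\delta$-Lipschitz in $F$, and bounded independently of $M$ once $\la$ is large.

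By Lemmas \ref{lem:key} and \ref{lem:H}, the right side of \eqref{fix} is $\delta$-Lipschitz for $\N\cdot_{\cB^8}$. Its norm is at most $C+\delta$, with $C$ independent of $M$. It lies in $\cB^8_0$, because $\psi=0$ near $\{t=0,\ Y>0\}$ and $W^0$ solves the Euler equations up to a multiple of $t^8$. We take $M=C+1$ and apply the contraction principle.
\end{proof}

\subsection{The compressible Prandtl equations}

\begin{proof}[Proof of Proposition \ref{prop:app}(2)]
In this proof we use the three commuting fields $\widetilde Z=(\pa_x,\ph(t)\pa_t,z\pa_z)$, whose flow is $(t_p,x+p_1,e^{p_3}z)$. The proof of Lemma \ref{lem:gain} is unchanged. Take $L=\pa_t-\nu\pa_z^2$ with the Dirichlet condition, and
\begin{gather*}
\|f\|_X=\sum_{j\le6,\ i\le1}\|e^{z-\ka t}\pa_t^j\pa_x^if\|_{L^2_{t,x,z}},\qquad\pa_t^jf|_{t=0}=0\quad(j\le5),\\
\|w\|_E=\ka\|w\|_X+\ka^{1/2}\|\pa_zw\|_X+\|\pa_z^2w\|_X+\|\pa_tw\|_X.
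\end{gather*}
Without the weight $e^z$, solvability and the bound $\|w\|_E\lesssim\|Lw\|_X$ follow by odd reflection and the Fourier--Laplace transform. The weight adds terms of lower order, which are absorbed for large $\ka$. This is (a). Since $L_p=q_p(t)\pa_t-\nu e^{-2p_3}\pa_z^2$, we have (b). Remark \ref{rem:c}, with $p_3\ge0$, gives (c). Hence $w=L^{-1}F$ satisfies
\begin{equation}\label{heat}
\N{(w,\widetilde Zw,\pa_zw)}_X\le\delta\N F_X,\qquad\N{\pa_z^2w}_X\lesssim\N F_X.
\end{equation}

Put $u^p=w-\ov{u^e}e^{-2z}$ and $v^p=(\ov{\rho^e})^{-1}\int_z^\infty\pa_x(\ov{\rho^e}u^p)$. Then \eqref{Prandtl} becomes
\begin{align*}
F={}&L(\ov{u^e}e^{-2z})+\nu\Big(\frac1{\ov{\rho^e}}-1\Big)\pa_z^2u^p-(\ov{u^e}+u^p)\pa_xu^p-u^p\pa_x\ov{u^e}\\
&-\ov{\pa_Yv^e}\,z\pa_zu^p+\frac{\pa_zu^p}{\ov{\rho^e}}\int_0^z\pa_x(\ov{\rho^e}u^p).
\end{align*}
By part (1), the Euler traces here and their first seven time derivatives are $\widetilde Z$-analytic in $L^\infty$. For $\ov{u^e}$ this also holds in $L^\infty_tL^2_x$. Since $W^0|_{Y=0}=0$, both $\ov{u^e}$ and $\ov{\rho^e}-1$ lie in $\cA_0^8$. As in Lemma \ref{lem:prod}, multiplication by $1/\ov{\rho^e}-1$ has norm $\lesssim T$, and
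\[
\N{fg}_X\lesssim\N{(f,\pa_zf)}_X\N g_X,\qquad\N{g\textstyle\int_0^zf}_X\lesssim\N f_X\N g_X.
\]
The right side of the equation is thus bounded at $F=0$, uniformly in $\la$. By \eqref{heat} it is $\delta$-Lipschitz on each fixed ball. So it has a fixed point.

By Sobolev embedding, the functions $f=\pa_t^j\pa_z^l(u^p,v^p)$ with $j\le5$, $l\le1$ vanish at $t=0$ and satisfy
\begin{equation}\label{prof}
\|\widetilde Z^\al f(t,\cdot,z)\|_{L^2\cap L^\infty}\le C^{|\al|+1}\al!\,e^{-z}.
\end{equation}
The equations \eqref{Prandtl} extend this to $j\le4$, $l\le3$. Finally, $\Phi_p$ acts on $f(t,x,Y/\e)$ as the flow of $\widetilde Z$ with $p_3=\log(Y_p/Y)$. This function is holomorphic in $p_2$, and $|p_3|\lesssim|p_2|$ uniformly in $Y$. Substituting it in $\sum p^\al\widetilde Z^\al f/\al!$ and using Cauchy's estimate gives the stated bound.
\end{proof}

\subsection{The linearized Euler equations}

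\begin{proof}[Proof of Proposition \ref{prop:app}(3)]
By \eqref{prof}, $g=(0,0,\ov{v^p}e^{-Y})$ is $Z$-analytic in $\cB^5_0$. Put $W^1=\Theta w-g$ with $w=H^{-1}F$. The equation becomes
\[
F=\Theta^{-1}\cN_0'(W^e)g-(B\pa_Y+C_1\pa_x+C_0')w,
\]
where $B$ and $C_1$ are as in \eqref{fix} and $C_0'$ is $Z$-analytic in $\cA^7$. By Lemmas \ref{lem:key} and \ref{lem:H}, the right side is a contraction for $\N\cdot_{\cB^4_0}$.
\end{proof}

\end{document}
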